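\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\thmref}{Theorem~\ref}
\newcommand{\propref}{Proposition~\ref}
\newcommand{\corref}{Corollary~\ref}
\newcommand{\lemref}{Lemma~\ref}

\newcommand{\sI}{{\mathcal I}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sZ}{{\mathcal Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\divf}{{\rm div}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\reg}{{\rm reg}}
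\newcommand{\inj}{\hookrightarrow}
\newcommand{\ov}{\overline}

\begin{document}
\title{A short proof of the decomposition theorem for 0-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}\emph{Abstract.}
A theorem of Gupta-Krishna-Rathore splits the Chow group of 0-cycles on the double
of a quasi-projective $R_1$-scheme into a Chow group with modulus and a Chow group
without modulus. We give a short proof of this theorem in its full generality.
The proof compares zero-dimensional complete intersections by exchanging their
equations one at a time. It is the same over every field and in every dimension,
and its only general position argument is prime avoidance.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
\subsection{Background}
Gluing two copies of a variety $X$ along a divisor $D$ produces a singular scheme
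$S_X$, the double of $X$. Binda and Krishna \cite[Theorem~7.1]{BK} discovered that
the Kerz-Saito Chow group with modulus $\CH_0(X|D)$ (see \cite{KS}) is a direct
summand of the cohomological Chow group $\CH_0(S_X)$, provided $X$ is smooth and
quasi-projective over a perfect field. Questions about cycles with modulus can
thus be studied with the older theory of 0-cycles on singular varieties, which
began with Levine and Weibel \cite{LW}.

Gupta, Krishna and Rathore \cite[Theorem~1.1]{GKR} extended the decomposition to
all base fields and to schemes which are only regular in codimension one
($R_1$-schemes). Their theorem is, for instance, a main tool in the comparison of
$\CH_0(X|D)$ with Suslin homology in \cite{BK-Suslin}.

\subsection{Objective}
The proofs in \cite{BK} and \cite{GKR} follow a common route, which is also taken
for the moving lemma of \cite[Theorem~7.1]{GK}. One works first with the
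Levine-Weibel Chow group over an infinite field. Repeated use of Bertini theorems
makes the two halves of a curve on $S_X$ integral, and regular along $D$. One then
treats surfaces, and reduces to this case by constructing a suitable surface
through both halves. In \cite{GKR}, this surface must also be blown up. Finite
fields are reached at the end through pro-$\ell$ extensions.

Our purpose is to give a proof which needs none of these steps. It relies only on
textbook facts from \cite{Fulton}, \cite{Hartshorne} and \cite{Matsumura}, which
we state where they are used.

\subsection{Main result}
Fix a field $k$ and an integral quasi-projective $R_1$-scheme $X$ over $k$ of
dimension $d \ge 1$. Let $D \subset X$ be a closed subscheme whose restriction to
$X_\reg$ is an effective Cartier divisor, possibly empty. The regular locus of
$S_X = X \amalg_D X$ consists of two copies of $X_\reg \setminus D$, so we write a
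0-cycle on it as $(\gamma_+, \gamma_-)$. The three Chow groups below are those of
\cite{GKR}. We recall them in \S~\ref{sec:Chow}.

\begin{thm}[Gupta-Krishna-Rathore]\label{thm:Main}
The maps $\gamma \mapsto (\gamma, 0)$ and $(\gamma_+, \gamma_-) \mapsto \gamma_-$
induce a split short exact sequence
\[
0 \to \CH_0(X|D) \to \CH_0(S_X) \to \CH_0(X,D) \to 0.
\]
A retraction is given by $(\gamma_+, \gamma_-) \mapsto \gamma_+ - \gamma_-$, and a
section by $\gamma \mapsto (\gamma, \gamma)$.
\end{thm}

We also obtain the refinement in \cite[\S~5.3]{GKR}, where all cycles and curves
avoid a given closed subset of codimension at least two
(see Remark~\ref{remk:General}).

\subsection{Application: a moving lemma}
The following is a by-product of the proof.

\begin{cor}\label{cor:ML}
Let $A \subset X_\sing \cup D$ be a closed subset of dimension at most $d-2$. In
each of the three groups of \thmref{thm:Main}, the relations are generated by
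those which come from curves whose images in $X$ miss $A$.
\end{cor}

For $\CH_0(X|D)$, this is a part of \cite[Corollary~4.6]{GKR}. That corollary also
contains a transversality statement, which \thmref{thm:Main} does not require and
which we do not reprove.

\subsection{Overview of proofs}
The difficulty in \thmref{thm:Main} is to show that $\gamma_+ - \gamma_-$ is a
relation with modulus whenever $(\gamma_+, \gamma_-)$ is a relation on $S_X$.
Suppose that $X$ is a curve. We can write a rational function on $S_X$ which is a
unit along $D$ as $s/t$, where $s$ and $t$ are sections of a line bundle coming
from $X$ and have no zeros on $D$. Then
\[
\divf(s_+/t_+) - \divf(s_-/t_-) = \divf(s_+/s_-) - \divf(t_+/t_-),
\]
and both functions on the right restrict to $1$ on $D$.

In dimension $n$, we replace a section by an $n$-tuple $a$ of sections which cuts
out a 0-cycle $z(a)$. In \S~\ref{sec:CI}, we show that every generating relation
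is the push-forward of a cycle $z(a) - z(b)$ from a product with a projective
space. In \S~\ref{sec:Comp}, we compare $z(a)$ and $z(b)$ by passing from $a$ to
$b$ one entry at a time. Each step is the divisor of a function on a curve, and
this function has modulus $D$ if $a$ and $b$ agree on $D$. To keep these curves
away from $X_\sing$, we first substitute $a$ and $b$ into the same homogeneous
polynomials. This preserves their agreement on $D$, and multiplies both cycles by
an integer which we can choose prime to any given prime. In \S~\ref{sec:ES}, we
deduce the theorem by rearranging four terms as above.

Several ingredients come from earlier work. The easy inclusions of
\lemref{lem:Easy}, the difference map and the passage to a projective bundle are
due to Binda and Krishna \cite{BK}. Enlarging a curve and extending a function by
$1$ on the new components goes back to Levine \cite{Levine} (see also
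\cite[\S~2]{BS}, \cite[\S~3]{GKR} and \cite[\S~1]{Levine-RR}). Gabber, Liu and
Lorenzini \cite{GLL} use prime avoidance and multiplicities of systems of
parameters to move 0-cycles over arbitrary fields. Exchanging one equation at a
time is a familiar device in the theory of Euler classes, and one may think of
$z(a)$ as a relative top Chern class (see \cite{IK} for Chern classes with
modulus). Our contribution is to compare the equations on the two halves of $S_X$
by means of \propref{prop:Comp}. This removes the need to make any auxiliary curve
reduced, irreducible or regular.

\subsection{Notations}
All schemes are separated and of finite type over $k$. A curve is a scheme of pure
dimension one, and a set of negative dimension is empty. We write $\sZ_0(Y)$ for
the group of 0-cycles on $Y$ and $\ell(R)$ for the length of an Artinian local
ring $R$. The zero scheme of sections $a_1, \ldots, a_r$ of line bundles is
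$V(a_1, \ldots, a_r)$. Once a line bundle $\sL$ is fixed, a section of degree $m$
means a global section of $\sL^m$, with $m \ge 1$. The letter $p$ denotes an
auxiliary prime number, unrelated to the characteristic of $k$.

\section{Chow groups and the double}\label{sec:Chow}
In this section, we recall the definitions from \cite[\S~2]{GKR} and record the
relations on $S_X$ which come directly from $X$.

\subsection{Review of the lci Chow group}
By a \emph{pair} $(Y,B)$, we mean a reduced quasi-projective scheme $Y$ of pure
positive dimension and a nowhere dense closed subset $B$ containing $Y_\sing$.
A \emph{good curve} on $(Y,B)$ is a finite local complete intersection (lci)
morphism $\nu \colon C \to Y$ from a reduced curve such that $\nu^{-1}(B)$ is
finite. Let $\sR_0(Y,B)$ be the group generated by the cycles $\nu_*(\divf(f))$,
where $\nu$ is a good curve and $f$ is an invertible rational function on $C$
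which is a unit at every point of $\nu^{-1}(B)$. We set
\[
\CH_0(Y,B) = \sZ_0(Y \setminus B)/\sR_0(Y,B).
\]
In \thmref{thm:Main}, $\CH_0(S_X)$ stands for $\CH_0(S_X, (S_X)_\sing)$, and
$\CH_0(X,D)$ stands for $\CH_0(X, X_\sing \cup D)$.

A finite morphism $\nu \colon C \to Y$, together with an immersion
$C \inj \P^N_k$, gives a closed immersion $C \inj Y \times \P^N_k$. The morphism
$\nu$ is lci if and only if this immersion is regular \cite[B.7.6]{Fulton}. This
property is stable under flat base change. It holds when $C$ and $Y$ are regular,
since a closed immersion of regular schemes is a regular immersion.

\subsection{Chow groups with modulus}
By a \emph{triple} $(X,D,A)$, we mean $X$ and $D$ as in \thmref{thm:Main} and a
closed subset $A \supset X_\sing$ with $\dim(A) \le \dim(X) - 2$. We then write
$B = A \cup D$ and $U = X \setminus B$, so that $(X,B)$ is a pair. Only the case
$A = X_\sing$ is needed for \thmref{thm:Main}.

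An \emph{admissible curve} is a finite morphism $\nu \colon C \to X$ from an
integral normal curve whose image misses $A$ and is not contained in $D$. The
scheme $E = C \times_X D$ is then finite. We define subgroups
\[
\sM_X \subset \sN_X \subset \sZ_0(U)
\]
as follows. The group $\sN_X$ is generated by the cycles $\nu_*(\divf(f))$, where
$\nu$ is admissible and $f \in k(C)^\times$ is a unit along $E$. The group $\sM_X$
is generated by those for which moreover $f|_E = 1$. The Chow group with modulus
is
\[
\CH_0(X|D;A) = \sZ_0(U)/\sM_X,
\]
and it is denoted by $\CH_0(X|D)$ when $A = X_\sing$.

Let $\pi \colon P = X \times \P^N_k \to X$ be the projection. The inverse images
of $D$ and $A$ make $P$ into a triple, and
\begin{equation}\label{eqn:PF}
\pi_*(\sN_P) \subset \sN_X, \qquad \pi_*(\sM_P) \subset \sM_X.
\end{equation}
Indeed, let $\nu \colon C \to P$ be admissible. If the proper map $\pi \nu$ is not
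constant, it is finite, hence admissible with the same $E$. If it is constant,
then $C$ is a proper curve and $(\pi\nu)_*(\divf(f)) = 0$, because a principal
divisor on $C$ has degree zero.

\subsection{The double and its good curves}
Let $(X,D,A)$ be a triple. The double $\Delta \colon S_X \to X$ is the relative
spectrum of the finite $\sO_X$-algebra
\[
\{(u,v) \in \sO_X \times \sO_X \mid u - v \in \sI_D\},
\]
which is isomorphic to $\sO_X \oplus \sI_D$ as a module. The two projections
define sections $\iota_\pm \colon X \inj S_X$ of $\Delta$ which agree on the
scheme $D$. The scheme $S_X$ is reduced, and its irreducible components
$\iota_\pm(X)$ meet exactly over $D$. Hence
$(S_X)_\sing = \Delta^{-1}(X_\sing \cup D)$. In particular,
$(S_X, \Delta^{-1}(B))$ is a pair, and $S_X \setminus \Delta^{-1}(B) = U \amalg U$.

\begin{lem}\label{lem:Easy}
We have $\sN_X \subset \sR_0(X,B)$. The group $\sR_0(S_X, \Delta^{-1}(B))$
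contains $(\gamma, \gamma)$ for every $\gamma \in \sN_X$, and $(\gamma, 0)$ for
every $\gamma \in \sM_X$. Good curves whose images in $X$ miss $A$ suffice to
produce all of these relations.
\end{lem}
\begin{proof}
Let $\nu \colon C \to X$ be admissible. Since $C$ and $X \setminus A$ are regular,
$\nu$ is lci. It is thus a good curve, which proves the first assertion.

The ideal $\sI_D$ is invertible on $X \setminus A$, so $\Delta$ is flat over
$X \setminus A$. Therefore $C \times_X S_X \to S_X$ is finite and lci. A local
equation of $D$ is a nonzerodivisor on $C$, so $\nu^*(\sI_D) \cong \sI_E$. This
identifies $C \times_X S_X$ with the double of $C$ along $E$, which is a reduced
curve. We have thus obtained a good curve on $(S_X, \Delta^{-1}(B))$. If $f$ is a
unit along $E$, so is the function $(f,f)$ on this curve. If $f|_E = 1$, so is
$(f,1)$. The divisors of these functions are the required relations.
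\end{proof}

\section{Complete intersection 0-cycles}\label{sec:CI}
The aim of this section is to express the relations of the lci Chow group through
zero-dimensional complete intersections. We begin with the standard form of prime
avoidance with which all our choices are made.

\begin{lem}\label{lem:Avoid}
Let $T$ be a projective scheme with an ample line bundle $\sL$. Let $Z \subset T$
be a closed subscheme and $F$ a finite set of points of $T \setminus Z$, not
necessarily closed. For all $m \gg 0$, every section of $\sL^m|_Z$ extends to a
section of $\sL^m$ which vanishes at no point of $F$.
\end{lem}
\begin{proof}
We may replace each point of $F$ by a closed specialization outside $Z$. Then
$H^0(T, \sL^m) \to H^0(Z \amalg F, \sL^m)$ is surjective for all $m \gg 0$, since
$H^1(T, \sI_{Z \amalg F} \otimes \sL^m) = 0$ by Serre vanishing
\cite[Proposition~III.5.3]{Hartshorne}.
\end{proof}

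\subsection{Systems and their cycles}
Let $(P,B)$ be a pair of dimension $n$ and let $\sL$ be a line bundle on $P$.

\begin{defn}
A \emph{system} on $(P,B)$ is a tuple $a = (a_1, \ldots, a_n)$ of sections of
positive powers of $\sL$ such that $V(a)$ is finite and disjoint from $B$. Its
cycle is
\[
z(a) = \sum_{x \in V(a)} \ell(\sO_{V(a),x}) \, [x] \ \in \ \sZ_0(P \setminus B).
\]
Its \emph{type} is $(\deg a_1, \ldots, \deg a_n)$. We say that the type is prime
to $p$ if each $\deg a_i$ is.
\end{defn}

For $x \in V(a)$, the ring $\sO_{P,x}$ is regular of dimension $n$. After we
trivialize $\sL$ at $x$, the $a_i$ form a system of parameters of this ring, and
hence a regular sequence in any order \cite[Theorem~17.4]{Matsumura}. We need two
rules for computing with $z(a)$.

\begin{lem}\label{lem:Exchange}
Let $a$ and $b$ be systems of the same type with $a_i = b_i$ for all $i \ne j$.
Assume that $\Gamma = V(a_i : i \neq j)$ has dimension at most one. Then
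$g = a_j/b_j$ is a unit on a dense open subscheme of $\Gamma$ containing
$\Gamma \cap B$, and
\[
z(a) - z(b) = \sum_Z \ell(\sO_{\Gamma,Z}) \, \divf(g|_Z).
\]
Here $Z$ runs over the reduced irreducible components of $\Gamma$, all of which
are curves.
\end{lem}
\begin{proof}
The components are curves by Krull's height theorem, and $g$ is a unit away from
the finite set $V(a) \cup V(b)$, which misses $B$. By the observation preceding
the lemma, $V(a)$ and $V(b)$ are effective Cartier divisors on $\Gamma$. Any
effective Cartier divisor $H$ on the equidimensional scheme $\Gamma$ satisfies
$[H] = \sum_Z \ell(\sO_{\Gamma,Z}) [H \cap Z]$ by \cite[Lemma~1.7.2]{Fulton}. We
apply this to $V(a)$ and $V(b)$ and subtract.
\end{proof}

\begin{lem}\label{lem:Subst}
Let $a$ be a system. Let $\phi_1, \ldots, \phi_n \in k[T_1, \ldots, T_n]$ be forms
of positive degrees $e_1, \ldots, e_n$ with no common zero in $\P^{n-1}_k$. Assume
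either that the $a_i$ all have the same degree, or that $\phi_i = T_i^{e_i}$ for
all $i$. Then $\phi(a) = (\phi_1(a), \ldots, \phi_n(a))$ is a system, and
\[
z(\phi(a)) = e_1 \cdots e_n \, z(a).
\]
\end{lem}
\begin{proof}
Either assumption makes $\phi_i(a)$ a section of a power of $\sL$. The ideal
$(\phi) = (\phi_1, \ldots, \phi_n)$ has radical $(T_1, \ldots, T_n)$, so
$V(\phi(a))$ and $V(a)$ have the same points. Let $x$ be one of them, and let $R$
be the local ring of $k[T_1, \ldots, T_n]$ at the origin. Then $T_i \mapsto a_i$
defines a local homomorphism $R \to \sO_{P,x}$ between regular local rings of the
same dimension, with Artinian closed fibre $\sO_{P,x}/(a)$. Such a homomorphism is
flat \cite[Theorem~23.1]{Matsumura}. By B{\'e}zout's theorem, $R/(\phi)$ has
length $e_1 \cdots e_n$. Tensoring a composition series of $R/(\phi)$ with
$\sO_{P,x}$, we get a filtration of $\sO_{P,x}/(\phi(a))$ with $e_1 \cdots e_n$
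graded pieces, each isomorphic to $\sO_{P,x}/(a)$.
\end{proof}

\subsection{A presentation of the relations}
We call a line bundle on $Y$ a \emph{polarization} if it extends to an ample line
bundle on a projective scheme $\ov{Y}$ containing $Y$ as an open subscheme.

\begin{prop}\label{prop:Pres}
Let $(Y,B)$ be a pair with a polarization $\sL$, and let $p$ be a prime. Let
$\gamma = \nu_*(\divf(f))$ be one of the generators of $\sR_0(Y,B)$. Then for some
projection $\pi \colon P = Y \times \P^N_k \to Y$, we have
\[
\gamma = \pi_*(z(a) - z(b)),
\]
where $a$ and $b$ are systems on $(P, \pi^{-1}(B))$ for the line bundle
$\sL \boxtimes \sO(1)$. They have the same type, which is prime to $p$.
\end{prop}
\begin{proof}
We factor $\nu$ through a regular closed immersion $C \inj P$. We put
$n = \dim(P)$ and $B_P = \pi^{-1}(B)$. Our sections will be defined on
$\ov{P} = \ov{Y} \times \P^N_k$, on which $\sL \boxtimes \sO(1)$ has an ample
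extension $\sL'$.

\emph{Step 1: completing $C$ to a complete intersection.}
Choose a finite set $\Sigma \subset C$ of closed points which contains
$C \cap B_P$ and meets every irreducible component of $C$. Let $\sI$ be the ideal
of the closure $\ov{C} \subset \ov{P}$. For $x \in \Sigma$, the ideal $\sI_x$ is
generated by a regular sequence. This has length $n-1$ because
$\dim(\sO_{P,x}) = n$ and $\dim(\sO_{C,x}) = 1$. We fix such generators
$u_{x,1}, \ldots, u_{x,n-1}$ and a trivialization of $\sL'$ at $x$.

The subscheme $Z \subset \ov{P}$ defined by $\sI \cdot \sI_\Sigma$ is supported on
$\ov{C}$, and $\sO_Z$ contains
\[
\sI/(\sI \cdot \sI_\Sigma) = \bigoplus_{x \in \Sigma} \sI_x/\fm_x \sI_x.
\]
Thus $(u_{x,i})_{x \in \Sigma}$ defines a section of $\sL'^m|_Z$ for every $i$ and
$m$. By \lemref{lem:Avoid}, we can successively choose sections
$c_1, \ldots, c_{n-1}$ of degrees prime to $p$ such that:
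\begin{enumerate}
\item
$c_i$ vanishes on $\ov{C}$, and $c_i \equiv u_{x,i}$ modulo $\fm_x \sI_x$ for all
$x \in \Sigma$;
\item
$c_i$ vanishes at no generic point of $W \cap V(c_1, \ldots, c_{i-1})$, for
$W = P \setminus C$ and for $W = B_P \setminus C$.
\end{enumerate}
Let $\ov{\Gamma} = V(c_1, \ldots, c_{n-1}) \subset \ov{P}$ and
$\Gamma = \ov{\Gamma} \cap P$. By (2), $\dim(\Gamma) \le 1$ and $\Gamma \cap B_P$
is finite. By (1) and Nakayama's lemma, $\Gamma$ contains $C$ and coincides with
it as a scheme near $\Sigma$.

\emph{Step 2: writing $f$ as a quotient of sections.}
Let $C' \subset C$ be the set of points near which $C = \Gamma$ and $f$ is a unit.
It is open in $\Gamma$, is dense in $C$ and contains $C \cap B_P$. Hence
$\Gamma' = C' \amalg (\Gamma \setminus C)$ is an open subscheme of $\ov{\Gamma}$.
It contains the finite set $F$ formed by $\Gamma \cap B_P$ and the generic points
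of $\Gamma$. Let $g$ be the unit on $\Gamma'$ which equals $f$ on $C'$ and $1$ on
$\Gamma \setminus C$.

By \lemref{lem:Avoid}, there is a section $t$ of degree prime to $p$ which
vanishes on $\ov{\Gamma} \setminus \Gamma'$ and at no point of $F$. The open set
$\Omega = \ov{\Gamma} \setminus V(t)$ then satisfies
$F \subset \Omega \subset \Gamma'$. Since $g$ is regular on $\Omega$, the section
$(g t^r)|_\Omega$ extends to $\ov{\Gamma}$ for all $r \gg 0$
\cite[Lemma~II.5.14]{Hartshorne}. For all $r \gg 0$, it extends further to a
section $s$ on $\ov{P}$ by \lemref{lem:Avoid}. We take such an $r$ prime to $p$
and set
\[
a = (c_1, \ldots, c_{n-1}, s)|_P, \qquad b = (c_1, \ldots, c_{n-1}, t^r)|_P.
\]
Both $V(a)$ and $V(b)$ are supported in $\Gamma \setminus \Omega$. This set is
finite and misses $B_P$, because $F \subset \Omega$. So $a$ and $b$ are systems.

We now apply \lemref{lem:Exchange}, noting that $s/t^r = g$ on $\Omega$. The
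components of the reduced curve $C$ have multiplicity one in $\Gamma$, and $g = f$
on them. On all other components, $g = 1$. Therefore $z(a) - z(b) = \divf(f)$, and
we conclude by applying $\pi_*$.
\end{proof}

\section{Comparison of two systems}\label{sec:Comp}
The next result is the key step of the proof. It produces the modulus condition
and, at the same time, keeps the curves away from $A$.

\begin{prop}\label{prop:Comp}
Let $(X,D,A)$ be a triple of dimension $n$ and let $\sL$ be a line bundle on $X$.
Let $a$ and $b$ be systems on $(X,B)$ of the same type, prime to $p$. Then there
is an integer $e$ prime to $p$ such that:
\begin{enumerate}
\item
$e(z(a) - z(b)) \in \sN_X$;
\item
$e(z(a) - z(b)) \in \sM_X$ if $a_i|_D = b_i|_D$ for all $i$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(m_1, \ldots, m_n)$ be the type and let $m = m_1 \cdots m_n$. We replace
$a_i$ and $b_i$ by their $(m/m_i)$-th powers. This preserves the hypothesis of
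(2). By \lemref{lem:Subst}, it multiplies $z(a)$ and $z(b)$ by the same integer
prime to $p$. We may therefore assume that all $a_i$ and $b_i$ have the same
degree. The open set $X' = X \setminus (V(a) \cup V(b))$ contains $B$, and we have
morphisms
\[
\alpha = (a_1 : \cdots : a_n), \quad \beta = (b_1 : \cdots : b_n) \colon
X' \to \P^{n-1}_k.
\]

\emph{Step 1: choice of a substitution.}
We choose forms $\phi_1, \ldots, \phi_n \in k[T_1, \ldots, T_n]$ recursively. Take
$r \ge 0$ distinct indices $i$, and for each of them take one of the sections
$\phi_i(a)$ and $\phi_i(b)$. We call the zero scheme of these $r$ sections a
\emph{mixed intersection of length $r$}. For $r = 0$, this is $X$.

Suppose that $\phi_1, \ldots, \phi_{j-1}$ have been chosen. They give finitely
many mixed intersections $V$. Let $G \subset X'$ be the finite set of all generic
points of the sets $V \cap X'$, $V \cap B$ and $V \cap A$. By \lemref{lem:Avoid},
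applied to $\P^{n-1}_k$, there is a form $\phi_j$ of degree $e_j$ prime to $p$
which vanishes at no point of $\alpha(G) \cup \beta(G)$ and at no generic point of
$V(\phi_1, \ldots, \phi_{j-1}) \subset \P^{n-1}_k$.

The second condition implies that $\phi_1, \ldots, \phi_n$ have no common zero.
The first says that neither $\phi_j(a)$ nor $\phi_j(b)$ vanishes at a point of
$G$. Imposing the equations of a mixed intersection in the order of their indices
thus lowers the dimension at every step, on each of $X'$, $B$ and $A$. Since
$X \setminus X'$ is finite, every mixed intersection $V$ of length $r \le n$
satisfies
\begin{equation}\label{eqn:Dim}
\dim(V) \le n-r, \quad \dim(V \cap B) \le n-1-r, \quad \dim(V \cap A) \le n-2-r.
\end{equation}

\emph{Step 2: exchange of the equations.}
For $0 \le j \le n$, let
\[
c^{(j)} = (\phi_1(b), \ldots, \phi_j(b), \phi_{j+1}(a), \ldots, \phi_n(a)).
\]
By \eqref{eqn:Dim} with $r = n$, these are systems, and they all have the same
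type. With $e = e_1 \cdots e_n$, \lemref{lem:Subst} gives
\[
e(z(a) - z(b)) = z(c^{(0)}) - z(c^{(n)}) =
\sum_{j=1}^n \bigl(z(c^{(j-1)}) - z(c^{(j)})\bigr).
\]
The systems $c^{(j-1)}$ and $c^{(j)}$ differ only in the $j$-th entry. Let
$\Gamma$ be the zero scheme of the other entries. By \eqref{eqn:Dim} with
$r = n-1$, the scheme $\Gamma$ has dimension at most one, meets $D$ in a finite
set and misses $A$. So the normalization $\nu_Z \colon Z' \to Z \subset X$ of each
reduced irreducible component $Z$ of $\Gamma$ is an admissible curve.

By \lemref{lem:Exchange}, the function $g = \phi_j(a)/\phi_j(b)$ on $\Gamma$ is a
unit near $\Gamma \cap D$, and $z(c^{(j-1)}) - z(c^{(j)})$ is an integral linear
combination of the cycles $\divf(g|_Z) = (\nu_Z)_*(\divf(\nu_Z^* g))$. These lie
in $\sN_X$, which proves (1). Under the hypothesis of (2), we have
$\phi_j(a)|_D = \phi_j(b)|_D$. Hence $g$ restricts to $1$ on the scheme
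$\Gamma \times_X D$, and so $\nu_Z^* g$ restricts to $1$ on $Z' \times_X D$. The
same cycles then lie in $\sM_X$.
\end{proof}

\section{The exact sequence and its application}\label{sec:ES}
In this section, we determine all relations on the double, and then read off
\thmref{thm:Main} and \corref{cor:ML}.

\subsection{The relations on the double}
\begin{thm}\label{thm:Rel}
For every triple $(X,D,A)$, we have $\sR_0(X,B) = \sN_X$ and
\begin{equation}\label{eqn:Rel}
\sR_0(S_X, \Delta^{-1}(B)) =
\{(\gamma_+, \gamma_-) \mid \gamma_+ - \gamma_- \in \sM_X, \
\gamma_- \in \sN_X\}.
\end{equation}
\end{thm}
\begin{proof}
In both equalities, the right side is contained in the left side by
\lemref{lem:Easy}. Conversely, let $\gamma$ be one of the generators of the left
side. The integers $e$ for which $e\gamma$ lies in the right side form an ideal of
$\Z$. It is therefore enough to fix a prime $p$ and to find such an $e$ prime to
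$p$. We choose a projective closure $\ov{X} \subset \P^M_k$ of $X$ and let
$\sL = \sO_X(1)$.

For $\gamma \in \sR_0(X,B)$, we write $\gamma = \pi_*(z(a) - z(b))$ by
\propref{prop:Pres}. Then \propref{prop:Comp}(1) and \eqref{eqn:PF} provide the
required $e$.

Now let $\gamma = (\gamma_+, \gamma_-)$ be a generator of
$\sR_0(S_X, \Delta^{-1}(B))$. The double of $\ov{X}$ along the scheme theoretic
closure of $D$ is finite over $\ov{X}$ and contains $S_X$ as an open subscheme. So
$\Delta^*(\sL)$ is a polarization of $S_X$. Let $a$ and $b$ be the systems on
$S_X \times \P^N_k$ which \propref{prop:Pres} gives for $\gamma$ and this
polarization.

Let $a_\pm$ and $b_\pm$ be their pull-backs to $P = X \times \P^N_k$ under
$\iota_\pm \times {\rm id}$. Since $\Delta \circ \iota_\pm = {\rm id}_X$, these
are four systems of the same type for the same line bundle
$\sL \boxtimes \sO(1)$. Since $\iota_+$ and $\iota_-$ agree on $D$, we have
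$a_+ = a_-$ and $b_+ = b_-$ on $D \times \P^N_k$. With $\pi \colon P \to X$ the
projection, we have $\gamma_\pm = \pi_*(z(a_\pm) - z(b_\pm))$. Therefore
\begin{align*}
\gamma_- &= \pi_*\bigl(z(a_-) - z(b_-)\bigr), \\
\gamma_+ - \gamma_- &= \pi_*\bigl(z(a_+) - z(a_-)\bigr) -
\pi_*\bigl(z(b_+) - z(b_-)\bigr).
\end{align*}
We apply \propref{prop:Comp} on $P$: part (1) to the difference in the first line,
and part (2) to the two differences in the second. Let $e$ be the product of the
three resulting integers. It is prime to $p$, and \eqref{eqn:PF} gives
$e\gamma_- \in \sN_X$ and $e(\gamma_+ - \gamma_-) \in \sM_X$.
\end{proof}

\subsection{Proof of \thmref{thm:Main}}
By \thmref{thm:Rel}, the automorphism
$(\gamma_+, \gamma_-) \mapsto (\gamma_+ - \gamma_-, \gamma_-)$ of
$\sZ_0(U) \oplus \sZ_0(U)$ carries $\sR_0(S_X, \Delta^{-1}(B))$ onto
$\sM_X \oplus \sR_0(X,B)$. It thus induces an isomorphism
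\begin{equation}\label{eqn:Iso}
\CH_0(S_X, \Delta^{-1}(B)) \xrightarrow{\ \cong \ }
\CH_0(X|D;A) \oplus \CH_0(X,B).
\end{equation}
The four maps in the statement correspond under \eqref{eqn:Iso} to the inclusions
of the two summands and the projections onto them. The case $A = X_\sing$ is the
theorem. \qed

\subsection{Proof of \corref{cor:ML}}
We may enlarge $A$ so that it contains $X_\sing$. Then $(X,D,A)$ is a triple, and
$B = X_\sing \cup D$ does not depend on $A$. For $\CH_0(X,D)$ and $\CH_0(S_X)$,
the assertion follows from \thmref{thm:Rel} and the last sentence of
\lemref{lem:Easy}. By \eqref{eqn:Rel}, the group $\sM_X$ consists of the cycles
$\gamma$ with $(\gamma, 0) \in \sR_0(S_X, \Delta^{-1}(B))$. It is therefore the
same for $A$ as for $X_\sing$, which is the assertion for $\CH_0(X|D)$. \qed

\medskip

We close with two remarks on variants of the definitions.

\begin{remk}\label{remk:General}
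Let $A_0 \subset X$ be any closed subset of dimension at most $d-2$, and take
$A = A_0 \cup X_\sing$. The groups $\CH_0(S_X; S_{A_0})$ and $\CH_0(X,D;A_0)$ of
\cite{GKR} are defined like $\CH_0(S_X, \Delta^{-1}(B))$ and $\CH_0(X,B)$, except
that the images in $X$ of the good curves must miss $A_0$. By \thmref{thm:Rel} and
\lemref{lem:Easy}, this restriction does not change the relations. So
\eqref{eqn:Iso} also gives the split exact sequence
\[
0 \to \CH_0(X|D;A) \to \CH_0(S_X; S_{A_0}) \to \CH_0(X,D;A_0) \to 0
\]
of \cite[\S~5.3]{GKR}.
\end{remk}

\begin{remk}
One may ask a good curve to be lci only at the points over $B$, as in
\cite[\S~3]{BK}. Our proofs apply with this convention too. Indeed,
\propref{prop:Pres} uses the lci property only at the points of $\Sigma$. Those
outside $B_P$ can be chosen in $C_\reg$, where the property is automatic.
\end{remk}

\end{document}
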